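\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\defin}[1]{\emph{#1}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\MakeUppercase{Product Structure for Shortcut Systems via Set Pairs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Morin and Wood [\emph{J.~Combin.\ Theory Ser.~B}~'23] showed that product structure survives the addition of edges along short paths of bounded congestion, and deduced a product structure theorem for $k$-planar graphs. We give a short proof of these results. It treats treewidth as a property of vertex orderings, and obtains the required bound from the skew version of Bollob\'as's set-pair inequality. The treewidth bounds are the same as in the original theorems, and the clique factors become linear in $k$. In particular, each $k$-planar graph is a subgraph of the strong product of a path and a graph of treewidth $O(k^4)$. The same argument proves the extension to shallow minors due to Hickingbotham and Wood, also with a linear clique factor.
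\end{abstract}

\section{Introduction}
\label{Introduction}

Graph product structure theory began with the planar case of the next theorem, which is due to Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW}. The form stated here for other surfaces is due to Distel, Hickingbotham, Huynh and Wood~\cite{DHHW}. We say that a graph\footnote{Graphs are finite and simple. A set of vertices is \defin{connected} if it is non-empty and induces a connected subgraph. The \defin{length} of a path is its number of edges.} is \defin{contained} in $X$ when $X$ has a subgraph isomorphic to it.

\begin{thm}[\cite{DJMMUW,DHHW}]
\label{Surface}
If $G$ has Euler genus at most $g$, then there are a graph $H$ with $\tw(H)\le 3$ and a path $P$ such that $G$ is contained in $H\boxtimes P\boxtimes K_{\max\{2g,3\}}$.
\end{thm}

The symbols $\boxtimes$ and $\tw$ denote the strong product\footnote{The \defin{strong product} $A\boxtimes B$ has vertex set $V(A)\times V(B)$. Two distinct vertices are adjacent when, in each coordinate, their entries are equal or adjacent.} and treewidth.\footnote{A \defin{tree-decomposition} of $H$ assigns a subset of $V(H)$, called a \defin{bag}, to each node of a tree, so that the ends of each edge share a bag and the nodes whose bags contain any given vertex form a connected set. Its \defin{width} is one less than the size of a largest bag, and the \defin{treewidth} $\tw(H)$ is the least possible width.} Dujmovi\'c, Morin and Wood~\cite{DMW} carried this kind of result beyond minor-closed classes. Our aim is to give a simpler proof of their main theorem.

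\subsection{\boldmath $k$-Planar Graphs}

Consider drawings in which edges are simple arcs and no point is interior to three edges. A graph is \defin{$(g,k)$-planar} if it can be drawn in this way on a surface of Euler genus at most $g$ with at most $k$ crossings per edge. When $g=0$ it is \defin{$k$-planar}.

\begin{thm}
\label{kPlanar}
If $F$ is $(g,k)$-planar, then there are a graph $J$ with $\tw(J)\le\binom{k+4}{3}-1$ and a path $P$ such that $F$ is contained in $J\boxtimes P\boxtimes K_{\max\{2g,3\}(12k+4)}$.
\end{thm}

This is proved in \cite{DMW} with $6k^2+16k+10$ in place of $12k+4$. For $k$-planar graphs, the clique thus shrinks from $18k^2+48k+30$ to $36k+12$ vertices. Since $\tw(J\boxtimes K_m)<m(\tw(J)+1)$, a $k$-planar graph is contained in the product of a path and a graph of treewidth $O(k^4)$, compared with $O(k^5)$ in \cite{DMW}.

\subsection{Shortcut Systems}

The general setting of \cite{DMW} is as follows. Let $k$ and $d$ be positive integers. A \defin{$(k,d)$-shortcut system} for a graph $G$ is a set $\cS$ of paths in $G$, with lengths between $1$ and $k$, such that no vertex is internal to more than $d$ of them. The graph $G^{\cS}$ arises from $G$ by making the two ends of each path in $\cS$ adjacent.

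\begin{thm}
\label{Shortcut}
Suppose that $G$ is contained in $H\boxtimes P\boxtimes K_\ell$, where $\tw(H)\le t$ and $P$ is a path. For each $(k,d)$-shortcut system $\cS$ for $G$, there is a graph $J$ with $\tw(J)\le\binom{k+t}{t}-1$ such that $G^{\cS}$ is contained in $J\boxtimes P\boxtimes K_{(2d+1)(3k-2)\ell}$.
\end{thm}

The main theorem of \cite{DMW} is this statement with a clique of order $d\ell(k^3+3k)$. It follows from Theorem~\ref{Shortcut}, since $(2d+1)(3k-2)\le d(9k-6)\le d(k^3+3k)$ for all positive integers $d$ and $k$.

The proof in \cite{DMW} first normalises a rooted tree-decomposition of $H$, and then moves each vertex of $G$ to the highest vertex of $H$ visited by its shortcuts. This defines $J$. The authors show that the edges of $J$ join ancestors to descendants, and use this to build a tree-decomposition of $J$. A three-case analysis turns the members of a bag into short directed paths in a chordal completion of $H$, whose ends are counted by a lemma of Pilipczuk and Siebertz~\cite[Lemma~13]{PS}.

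Hickingbotham and Wood~\cite{HW} streamlined this proof and extended it to shallow minors. Their version retains the normalisation, the ancestor argument and the construction of a tree-decomposition of $J$. Distel, Hickingbotham, Seweryn and Wood~\cite{DHSW} later made $\tw(J)$ an absolute constant for $(g,k)$-planar graphs, at the cost of a much larger clique. Their proof takes the theorem of \cite{HW} as an input.

\subsection{Overview and Outline}

We keep two ideas from this work: moving each vertex to the earliest vertex of $H$ that it can reach~\cite{DMW}, and describing what it can reach by a connected set~\cite{HW}. The analysis of $J$ is different, and uses none of the other steps listed above. Treewidth is at most $t$ exactly when the vertices can be ordered so that each connected set has at most $t$ neighbours before its first vertex. We simply give $J$ the ordering of $H$. Each earlier neighbour of a connected set in $J$ then yields two sets in $H$: a connecting set of size at most $k$ and a separator of size at most $t$. These pairs satisfy the hypotheses of the skew set-pair inequality, whose conclusion is exactly the bound $\binom{k+t}{t}$. We know of no earlier use of set pairs for this purpose.

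We also move each vertex in the $P$-coordinate. The order of the clique is then a product of three parameters, which replaces the sum over layers in \cite{DMW}. Table~\ref{Summary} compares the bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\hline
Graph & $\tw(J)$ & Original clique & Clique here\\
\hline
$G^{\cS}$ & $\binom{k+t}{t}-1$ & $d\ell(k^3+3k)$ \cite{DMW} & $(2d+1)(3k-2)\ell$\\
$k$-planar & $\binom{k+4}{3}-1$ & $18k^2+48k+30$ \cite{DMW} & $36k+12$\\
$r$-shallow minor of $G$ & $\binom{2r+1+t}{t}-1$ & $(2r+1)^2\ell$ \cite{HW} & $(4r+1)\ell$\\
\hline
\end{tabular}
\caption{Upper bounds, where $G$ is contained in $H\boxtimes P\boxtimes K_\ell$ and $\tw(H)\le t$.}
\label{Summary}
\end{table}

Section~\ref{Structure} proves Theorems~\ref{Shortcut} and~\ref{kPlanar}, and Section~\ref{Shallow} treats shallow minors. The proof of Theorem~\ref{Shortcut} is self-contained, and Theorem~\ref{kPlanar} needs only Theorem~\ref{Surface} in addition. The sharper results of \cite{DMW} for $1$-planar and framed graphs rest on a separate argument, which we do not revisit.

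\section{\boldmath Set Pairs, Shortcuts and $k$-Planar Graphs}
\label{Structure}

\subsection{Two Classical Lemmas}

Both facts in this subsection are textbook results. We include their proofs so that the whole argument can be checked here.

Let $H$ be a graph whose vertices are linearly ordered. For a connected set $X$, let $N_H^-(X)$ be the set of vertices $y<\min X$ that have a neighbour in $X$. The \defin{width} of the ordering is the maximum of $|N_H^-(X)|$ over all connected sets $X$. The first lemma is the description of treewidth by elimination orderings; see \cite{Arnborg} or \cite[Section~2.2]{HOQRS}. It is applied to quotient graphs in \cite[Section~3]{HOQRS}.

\begin{lem}
\label{Ordering}
A graph $H$ has treewidth at most $t$ if and only if it has an ordering of width at most~$t$.
\end{lem}

\begin{proof}
Root a tree-decomposition of width at most $t$. Let $\rho(x)$ be the node closest to the root whose bag contains $x$, and order $V(H)$ by non-decreasing depth of $\rho(x)$. If $X$ is connected and $x=\min X$, then the nodes whose bags meet $X$ form a subtree with root $\rho(x)$. Each $y\in N_H^-(X)$ is in a bag of this subtree, and $\rho(y)$ is no deeper than $\rho(x)$. So the bag at $\rho(x)$ contains $N_H^-(X)$ as well as $x$, and $|N_H^-(X)|\le t$.

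For the converse we use induction on $|V(H)|$, the case $|V(H)|\le1$ being trivial. The last vertex $z$ has at most $t$ neighbours. Make them a clique and delete $z$, obtaining $H'$. If $X$ is connected in $H'$, let $X^+:=X\cup\{z\}$ if $z$ has a neighbour in $X$, and $X^+:=X$ otherwise. Then $X^+$ is connected in $H$ and $N_{H'}^-(X)\subseteq N_H^-(X^+)$. By induction, $H'$ has a tree-decomposition of width at most $t$. Some bag contains the clique $N_H(z)$, and we attach the new bag $N_H(z)\cup\{z\}$ to it.
\end{proof}

The second lemma is the skew form of the set-pair inequality of Bollob\'as~\cite{Bollobas}, proved by Frankl~\cite{Frankl} and Kalai~\cite{Kalai} following Lov\'asz~\cite{Lovasz}. We give a known proof by polynomials; compare \cite{Blokhuis}.

\begin{lem}
\label{SetPairs}
Let $Y$ be a finite linearly ordered set. For each $y\in Y$, let $A_y$ and $B_y$ be disjoint sets with $|A_y|\le k$ and $|B_y|\le t$. If $A_y\cap B_z\ne\emptyset$ whenever $y<z$, then $|Y|\le\binom{k+t}{t}$.
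\end{lem}

\begin{proof}
We may assume that the sets consist of positive integers. Define $\alpha^y\in\mathbb{R}^k$ by the identity $\prod_{a\in A_y}(1-\xi/a)=1+\sum_{i=1}^k\alpha^y_i\xi^i$, and let $f_z(\alpha):=\prod_{b\in B_z}(1+\sum_{i=1}^k\alpha_ib^i)$. Then $f_z(\alpha^y)=0$ if and only if $A_y$ meets $B_z$. So the matrix $(f_z(\alpha^y))$ is triangular with non-zero diagonal, and the $f_z$ are linearly independent. They are polynomials of degree at most $t$ in $k$ variables, and the space of these has dimension $\binom{k+t}{t}$.
\end{proof}

\subsection{Connected Sets}

The next two lemmas make up the proof. The first says that adding $k$ vertices to a connected set can produce only a few different minima.

\begin{lem}
\label{Minima}
Let $H$ have an ordering of width at most $t$, and let $U$ be a connected set in $H$. Let $Y$ be the set of vertices $y$ for which there is a set $A_y$ of at most $k$ vertices such that $U\cup A_y$ is connected and has minimum $y$. Then $|Y|\le\binom{k+t}{t}$.
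\end{lem}

\begin{proof}
For $y\in Y$, let $C_y$ be the vertex set of the component of $H[\{x:x\ge y\}]$ that contains $U\cup A_y$. Let $B_y$ be the set of vertices outside $C_y$ with a neighbour in $C_y$. Then $A_y\cap B_y=\emptyset$. All vertices of $B_y$ precede $y$, so $B_y=N_H^-(C_y)$ and $|B_y|\le t$.

Let $y<z$ be in $Y$. The connected set $U\cup A_y$ contains $U\subseteq C_z$ and $y\notin C_z$, so it contains a vertex of $B_z$. This vertex is not in $U$, so $A_y\cap B_z\neq\emptyset$. Now apply Lemma~\ref{SetPairs}.
\end{proof}

When $|U|=1$, Lemma~\ref{Minima} is the bound of Grohe, Kreutzer, Rabinovich, Siebertz and Stavropoulos~\cite{GKRSS} on weak colouring numbers. The lemma from \cite{PS} used in the original proof is a version of that bound.

\begin{lem}
\label{Main}
Let $G$ be a subgraph of $H\boxtimes P\boxtimes K_\ell$, where $\tw(H)\le t$ and $P$ is a path, and let $c,s,k$ be positive integers. Let $F$ be a graph, and let $(X_v:v\in V(F))$ be connected sets in $G$ such that:
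\begin{compactenum}[(a)]
\item each vertex of $G$ is in $X_v$ for at most $c$ vertices $v$;
\item if $v$ and $w$ are adjacent in $F$, then $\dist_G(u,u')\le s$ for all $u\in X_v$ and $u'\in X_w$; and
\item if $v$ and $w$ are adjacent in $F$, then each vertex of $X_w$ lies in a set $A\subseteq X_w$ such that $|A|\le k$ and $X_v\cup A$ is connected.
\end{compactenum}
Then $F$ is contained in $J\boxtimes P\boxtimes K_{cs\ell}$ for some graph $J$ with $\tw(J)\le\binom{k+t}{t}-1$.
\end{lem}

\begin{proof}
Number the vertices of $P$ consecutively from $1$. Write $h(u)\in V(H)$ and $p(u)\in V(P)$ for the first two coordinates of $u\in V(G)$. Note that $h$ maps connected sets of $G$ to connected sets of $H$. By Lemma~\ref{Ordering}, fix an ordering of $H$ of width at most $t$. For each $v\in V(F)$, choose $v^*\in X_v$ with $h(v^*)$ minimum, and put
\[
  a(v):=h(v^*)\qquad\text{and}\qquad b(v):=\lceil p(v^*)/s\rceil .
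\]
Let $J$ have vertex set $a(V(F))$ and an edge $a(v)a(w)$ for each $vw\in E(F)$ with $a(v)\ne a(w)$.

By (b), $|b(v)-b(w)|\le1$ for each $vw\in E(F)$. Given the pair $(a(v),b(v))$, there are at most $s\ell$ possibilities for $v^*$, and so by (a) at most $cs\ell$ possibilities for $v$. Giving distinct third coordinates to vertices with the same pair embeds $F$ in $J\boxtimes P\boxtimes K_{cs\ell}$.

Order $V(J)$ as a subset of $V(H)$, and let $Z$ be a connected set in $J$. By Lemma~\ref{Ordering}, it suffices to show that $|N_J^-(Z)|\le\binom{k+t}{t}-1$. Let
\[
  U:=\bigcup\{h(X_v): a(v)\in Z\},
\]
so that $\min U=\min Z$. Each $h(X_v)$ is connected. If $a(v)=a(w)$ then $h(X_v)$ and $h(X_w)$ share this vertex, and if $vw\in E(F)$ then their union is connected by (c). As $Z$ is connected in $J$, it follows that $U$ is connected in $H$.

Let $Y$ be the set defined from $U$ in Lemma~\ref{Minima}. Adding the empty set to $U$ shows that $\min Z\in Y$. Now let $y\in N_J^-(Z)$, so $F$ has an edge $vw$ with $a(v)\in Z$ and $a(w)=y$. Let $A$ be the set given by (c) for the vertex $w^*\in X_w$. Then $U\cup h(A)$ is connected, because $h(X_v)\subseteq U$. Its minimum is $y$, because $w^*\in A\subseteq X_w$ and $y<\min U$. Thus $y\in Y$. Hence $|N_J^-(Z)|+1\le|Y|\le\binom{k+t}{t}$.
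\end{proof}

\subsection{Shortcut Systems}

Conditions (b) and (c) hold whenever the edges of $F$ are routed along short paths.

\begin{obs}
\label{Paths}
Let $k\ge1$, and let $F$ and $G$ be graphs with $V(F)\subseteq V(G)$. For each $vw\in E(F)$, let $Q_{vw}=Q_{wv}$ be a path in $G$ between $v$ and $w$ of length at most $k$. Let $X_v$ consist of $v$ and the internal vertices of all the paths $Q_{vw}$ with $vw\in E(F)$. Then the sets $X_v$ are connected and satisfy (b) and (c) of Lemma~\ref{Main} with $s=3k-2$.
\end{obs}

\begin{proof}
Each $u\in X_w$ is joined to $w$ by a path in $G[X_w]$ of length at most $k-1$. So $X_w$ is connected, and (b) holds with $s=(k-1)+k+(k-1)$. For (c), let $A$ be the vertex set of this path, and note that the neighbour of $w$ on $Q_{vw}$ is in $X_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Shortcut}]
Let $F:=G^{\cS}$. For $vw\in E(F)$, let $Q_{vw}$ be the edge $vw$ if it is in $G$, and otherwise a path in $\cS$ with ends $v$ and $w$. Define $X_v$ as in Observation~\ref{Paths}. If $u\in X_v$, then $v=u$ or $v$ is an end of one of the at most $d$ paths in $\cS$ that have $u$ as an internal vertex. So Lemma~\ref{Main} applies with $c=2d+1$ and $s=3k-2$.
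\end{proof}

\subsection{\boldmath $(g,k)$-Planar Graphs}

\begin{proof}[Proof of Theorem~\ref{kPlanar}]
As in \cite{DMW}, place a new vertex at each crossing in the drawing of $F$. After merging parallel edges, this gives a graph $G$ of Euler genus at most $g$. Each edge $vw$ of $F$ becomes a path $Q_{vw}$ in $G$ of length at most $k+1$ whose internal vertices are crossings. Define $X_v$ for $v\in V(F)$ as in Observation~\ref{Paths}. A vertex of $F$ is in only one of these sets. A crossing lies on two edges of $F$, so it is in at most four of them. By Theorem~\ref{Surface}, we can apply Lemma~\ref{Main} with $t=3$, $\ell=\max\{2g,3\}$, $c=4$ and $s=3k+1$, and with $k+1$ in place of $k$.
\end{proof}

\section{Shallow Minors}
\label{Shallow}

A graph $F$ is an \defin{$r$-shallow minor} of $G$ if $G$ has pairwise disjoint connected sets $(X_v:v\in V(F))$, each inducing a subgraph of radius at most $r$, such that $G$ has an edge between $X_v$ and $X_w$ whenever $vw\in E(F)$. Hickingbotham and Wood~\cite{HW} proved the following with $(2r+1)^2$ in place of $4r+1$.

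\begin{thm}
Let $F$ be an $r$-shallow minor of $H\boxtimes P\boxtimes K_\ell$, where $\tw(H)\le t$ and $P$ is a path. Then there is a graph $J$ with $\tw(J)\le\binom{2r+1+t}{t}-1$ such that $F$ is contained in $J\boxtimes P\boxtimes K_{(4r+1)\ell}$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{Main} to the sets $X_v$. They are disjoint, so (a) holds with $c=1$. Each induces a subgraph of diameter at most $2r$, so (b) holds with $s=4r+1$. If $vw\in E(F)$, then each vertex of $X_w$ is joined to a neighbour of $X_v$ by a path inside $X_w$ with at most $2r+1$ vertices. So (c) holds with $k=2r+1$.
\end{proof}

\end{document}
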